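\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,epigraph}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PMCG}{PMCG}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\MCGb}{\MCG^\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}

\title[A short proof that Out is virtually a bounded extension]{Actions on lines, bounded extensions, and outer automorphism groups of hyperbolic groups}
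\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Had\v{z}iosmanovi\'c and Mangioni that, for a one-ended hyperbolic group $G$, possibly with torsion, $\Out(G)$ is virtually a bounded central extension of a product of groups of orbifold mapping class type, and so is virtually hierarchically hyperbolic when the orbifolds are orientable. The bounded cocycle is read off from an action on $\R^k$ in which twists act as integer translations. This action comes directly from the Gromov boundary of a vertex group, so torsion and non-orientability need no separate treatment.
\end{abstract}
\maketitle

\epigraph{A line is breadthless length.}{Euclid, \emph{Elements}, Book I}

\section*{Introduction}

By work of Sela \cite{Sela}, Levitt \cite{Levitt}, and Dahmani and Guirardel \cite{DG}, the outer automorphism group of a one-ended hyperbolic group is assembled, up to finite index, from twists and from mapping class groups of orbifolds. Its coarse geometry depends on how these pieces are put together. Had\v{z}iosmanovi\'c and Mangioni \cite{HM} showed that they form a central extension with bounded Euler class. The purpose of this paper is to give a simpler proof of their result.

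\begin{thmintro}[See Theorem~\ref{thm:main}]\label{A}
For every one-ended hyperbolic group $G$ there are a finite-index subgroup $\Z^q\times M\le \Out(G)$, with $q\ge0$, and a bounded central extension
\[1\to Z_s\to M\to \prod_{v\in V_2}\PMCG(G_v)\to 1\]
with finitely generated kernel. The set $V_2$ is finite, and each $\PMCG(G_v)$ maps with finite kernel onto a finite-index subgroup of the mapping class group of a hyperbolic orbifold with no mirrors.
\end{thmintro}

\noindent The $G_v$ are the quadratically hanging vertex groups of the $\mathcal Z$-JSJ tree of cylinders of $G$, where $\mathcal Z$ is the class of two-ended subgroups with infinite centre. All terms are explained in Section~\ref{sec:background}. The main application in \cite{HM} concerns hierarchically hyperbolic groups (HHGs).

\begin{thmintro}[See Theorem~\ref{thm:hhg}]\label{B}
If the orbifolds in Theorem~\ref{A} are orientable, then $\Out(G)$ is virtually a HHG. If $G$ maps with finite kernel onto an orientation-preserving cocompact Fuchsian group, then $\Out(G)$ itself is a HHG.
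\end{thmintro}

\noindent It is also shown in \cite{HM} that the word ``virtually'' cannot be dropped. This is independent of the two theorems above, but we include a brief proof of it as well.

\begin{thmintro}[See Theorem~\ref{thm:example}]\label{C}
Let $K$ consist of three one-holed tori with their boundary circles identified. Then $\Out(\pi_1(K))$ is virtually a HHG, but it is not a HHG.
\end{thmintro}

\subsection*{Outline of sections and arguments}

\subsubsection*{What is quoted}
Section~\ref{sec:background} states the results we take as known: the JSJ decomposition, Levitt's extension map, the Dehn--Nielsen--Baer theorem, and general facts about HHGs. All of them predate \cite{HM} and are inputs there too. None of them says that any extension is bounded, and we use no result proved in \cite{HM}.

\subsubsection*{Boundedness}
Levitt attaches to a quadratically hanging vertex group $H$ an algebraically defined central extension $\MCGb(H)\to\PMCG(H)$. The heart of Theorem~\ref{A} is that this extension is bounded. In \cite[Sections 1.2 and 2.1]{HM}, boundedness is first translated into the existence of quasihomomorphisms, and is then reached in four steps.
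\begin{enumerate}
\item Annular curve graphs and their Busemann quasimorphisms handle the capping extension of an orientable surface.
\item Puncturing at cone points, and embedding theorems for orientation double covers, extend this to orbifolds.
\item The capping extension is identified with Levitt's extension for the Fuchsian quotient of $H$, by gluing on tori and applying the Dehn--Nielsen--Baer theorem to the larger orbifold.
\item The quasihomomorphisms are carried from the Fuchsian quotient back to $H$.
\end{enumerate}
We replace all of this by Lemma~\ref{lem:line} and Proposition~\ref{prop:key}. If $H$ has $k\geq 1$ incident edges, then $\partial H$ is a Cantor set, and closing its gaps gives a circle. Each edge marks a point of this circle, whose complement is a line. So $\MCGb(H)$ acts on $\R^k$, and suitable twists act as the integer translations. We lift each element of $\PMCG(H)$ so that it sends the origin into $[0,1)^k$. A product of two lifts sends the origin into $[0,2)^k$, and this bounds the cocycle.

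The ingredients are classical. For an orientable surface with boundary, the action on a line goes back to Nielsen and Thurston (see \cite{SW}), and its translation number is the fractional Dehn twist coefficient (see \cite{IK}). Our choice of lifts is the usual one for the bounded Euler class of a circle action \cite{Ghys}. Boundedness of the capping extension of a surface appears in \cite[Proposition 6.4]{FK}. The introduction of \cite{HM} points out that the classical Euler class could be used in step (1), and expects this to extend to orbifolds. Our contribution is to build the action for Levitt's group of $H$ itself. The capping extension is then never needed, and there is nothing to identify or to carry back.

For torsion-free $G$, Tao and Wan \cite{TW} proved boundedness independently of \cite{HM}. They deduce it from property QT for $\Out(G)$, which they obtain from Levitt's description and capping extensions.

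\subsubsection*{Hierarchical hyperbolicity and sharpness}
The rest of Section~\ref{sec:main} assembles the vertex groups as in \cite{Levitt}, and deduces Theorem~\ref{B} from Theorem~\ref{A} as in \cite{HM}. Section~\ref{sec:example} proves Theorem~\ref{C} by computing a trace on a subgroup $\Z^5$. The example and the use of rank five come from \cite{HM}. The obstruction is of the kind found by Petyt and Spriano for crystallographic groups \cite{PS}, and developed by Azuelos and Hagen for highest virtually Abelian subgroups of HHGs \cite{AH}.

\subsection*{Questions}
It is asked in \cite{HM} whether mapping class groups of non-orientable surfaces are HHGs. We do not address this. Here, as there, a positive answer would remove the orientability hypothesis from Theorem~\ref{B}.

\section{Background}\label{sec:background}

We write $\ad(g)$ for the automorphism $x\mapsto gxg^{-1}$, $Z(H)$ for the centre of $H$, and $Z_H(L)$ for the centraliser of $L$ in $H$. Basic facts on hyperbolic groups and their boundaries can be found in \cite{BH}.

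\subsection{Bounded extensions and HHGs}

\begin{defn}
A central extension $1\to Z\to E\to P\to1$ with finitely generated kernel is \emph{bounded} if it has a set-theoretic section $s\colon P\to E$ whose cocycle
\[\omega(\phi,\psi)=s(\phi)s(\psi)s(\phi\psi)^{-1}\in Z\]
takes finitely many values. The cocycles of sections are exactly the representatives of the Euler class, so this says that the Euler class is bounded.
\end{defn}

\noindent For the definition of a HHG see \cite{BHS}. Theorem~\ref{B} needs only the following facts. Throughout, mapping classes are allowed to reverse orientation.

\begin{thm}\label{thm:hhgfacts}
\leavevmode
\begin{enumerate}
\item The mapping class group of an orientable surface of finite type is a HHG \cite[Theorem 11.1]{BHS}.
\item Finite-index subgroups of HHGs, and groups mapping onto a HHG with finite kernel, are HHGs, since they act on the same space \cite[Definition 1.21]{BHS}. Finite direct products of HHGs are HHGs \cite[Corollary 8.28]{BHS}.
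\item A bounded central extension of a HHG, with finitely generated kernel, is a HHG \cite[Theorem 1.3]{FFMS}.
\end{enumerate}
\end{thm}

\subsection{Quadratically hanging groups}\label{subsec:qh}

Let $Q\le\operatorname{Isom}(\Hyp)$ be discrete, finitely generated and not virtually cyclic, with no parabolics and no reflections. Glide reflections are allowed. The group $Q$ acts cocompactly on the convex hull of its limit set $\Lambda\subseteq\partial\Hyp$, and $\Lambda$ is either the whole circle or a Cantor set. We call the components of $\partial\Hyp-\Lambda$ \emph{gaps}. They fall into finitely many $Q$-orbits. The stabiliser of a gap is called a \emph{boundary subgroup}; it is generated by a translation along the geodesic joining the endpoints of the gap.

\begin{defn}\label{defn:qh}
A \emph{quadratically hanging} (QH) group $(H;H_1,\dots,H_k)$ consists of an extension
\[1\to N\to H\to Q\to1,\]
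with $N$ finite and $Q$ as above, together with the stabilisers $H_1,\dots,H_k\le H$ of one gap from each orbit. We allow $k=0$. The \emph{orbifold} of $H$ is $O=\Hyp/Q$. It is orientable exactly when $Q$ preserves orientation.
\end{defn}

\noindent Such a group $H$ is hyperbolic, and its Gromov boundary $\partial H$ is equivariantly identified with $\Lambda$. The limit set of $H_i$ is the pair of endpoints of its gap. An element normalising $H_i$ preserves this pair, and hence the gap. Therefore
\begin{equation}\label{eq:normaliser}
H_i\text{ is its own normaliser in }H,\qquad\text{and so}\qquad Z_H(H_i)=Z(H_i).
\end{equation}
As $H_i$ maps onto $\Z$ with finite kernel, we can fix an element $c_i\in Z(H_i)$ of infinite order.

Removing the cone points from $O$ leaves a surface $S$ of finite type. Label each puncture of $S$ by the order of the corresponding cone point, or by $\infty$ if it is an end of $O$. The \emph{mapping class group} $\MCG^\pm(O)$ is the finite-index subgroup of $\MCG^\pm(S)$ which preserves the labels.

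\begin{thm}[{Dehn--Nielsen--Baer; see \cite{MH} and \cite[Section 3]{Fujiwara}}]\label{thm:dnb}
The group $\MCG^\pm(O)$ is isomorphic to the subgroup $\Out^\star(Q)\le\Out(Q)$ of those classes which permute the conjugacy classes of boundary subgroups.
\end{thm}

\subsection{Levitt's mapping class groups}\label{subsec:levitt}

The following definitions are from \cite[Section 4]{Levitt}. Let $H$ be any group with subgroups $H_1,\dots,H_k$. Consider the tuples $(\alpha;a_1,\dots,a_k)\in\Aut(H)\times H^k$ such that $\alpha$ agrees with $\ad(a_i)$ on $H_i$ for every $i$. They form a group under
\[(\alpha;a_1,\dots,a_k)(\beta;b_1,\dots,b_k)=(\alpha\beta;\alpha(b_1)a_1,\dots,\alpha(b_k)a_k).\]
Let $\MCGb(H)$ be its quotient by the normal subgroup $\{(\ad(h);h,\dots,h):h\in H\}$. We use square brackets for classes in this quotient. Forgetting the $a_i$ gives a homomorphism $\MCGb(H)\to\Out(H)$, with image $\PMCG(H)$ and kernel $\Tw(H)$:
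\begin{equation}\label{eq:ext}
1\to\Tw(H)\to\MCGb(H)\to\PMCG(H)\to1.
\end{equation}
The group of \emph{twists} $\Tw(H)$ is the image of the homomorphism
\[\tw\colon\prod_{i=1}^kZ_H(H_i)\to\MCGb(H),\qquad \tw(z_1,\dots,z_k)=[\id;z_1^{-1},\dots,z_k^{-1}].\]
For a vertex group of a graph of groups, the $H_i$ are always the incident edge groups.

\subsection{The JSJ tree of cylinders}

The next statement gathers the properties we need of the $\mathcal Z$-JSJ tree of cylinders. The $\mathcal Z$-JSJ decomposition is constructed in \cite[Section 4.2]{DG} from that of Bowditch \cite{Bowditch}, and trees of cylinders are treated in \cite[Section 7]{GL}. The finiteness in (3) is the relative rigidity criterion of \cite[Section 3]{DG}.

\begin{thm}\label{thm:jsj}
The $\mathcal Z$-JSJ tree of cylinders of a one-ended hyperbolic group $G$ is minimal and invariant under $\Aut(G)$, and its edge groups are two-ended. The quotient graph is finite, and its vertex set is a disjoint union $V=V_1\sqcup V_2\sqcup V_3$, where:
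\begin{enumerate}
\item if $v\in V_1$, then $G_v$ is two-ended;
\item if $v\in V_2$, then $G_v$ with its incident edge groups is a QH group;
\item if $v\in V_3$, then $G_v$ is rigid, and $\PMCG(G_v)$ is finite.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:twoended}
A two-ended group $W$ has finite outer automorphism group. Indeed, take a characteristic subgroup $C\cong\Z$ of finite index. The automorphisms acting trivially on $C$ and on $W/C$ have finite index in $\Aut(W)$, and modulo $\ad(C)$ they form the finite group $H^1(W/C;C)$.
\end{rem}

\begin{thm}[{\cite[Proposition 4.2]{Levitt}}]\label{thm:levitt}
Let $G$ be the fundamental group of a finite graph of groups with vertex set $V$, whose Bass--Serre tree is minimal, invariant under $\Aut(G)$, and not a line. Suppose that each edge group has finite outer automorphism group. Then there is a homomorphism
\[\lambda\colon\prod_{v\in V}\MCGb(G_v)\to\Out(G)\]
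whose image has finite index and whose kernel lies in $\prod_{v\in V}\Tw(G_v)$.
\end{thm}

\noindent This applies to the tree of Theorem~\ref{thm:jsj}, by Remark~\ref{rem:twoended}. That tree is not a line, because a one-ended hyperbolic group has no two-ended normal subgroup. If the tree is a point, then $\lambda$ is the identity of $\Out(G)$.

\section{From lines to hierarchies\ldots}\label{sec:main}

\subsection{Twists as translations}

In this subsection $(H;H_1,\dots,H_k)$ is a QH group, and $c_i\in Z(H_i)$ are the elements fixed in Subsection~\ref{subsec:qh}. Let $A_i$ be the group of automorphisms of $H$ which fix $c_i$ and send each $H_j$ to a conjugate of itself. Note that $\ad(c_i)$ is central in $A_i$.

\begin{lem}\label{lem:line}
The group $A_i$ acts on $\R$ by increasing homeomorphisms, with $\ad(c_i)$ acting as $x\mapsto x+1$.
\end{lem}

\begin{proof}
Collapse the closure of each gap in $\partial\Hyp$ to a point. Since $\Lambda$ is a Cantor set, the result is a circle $C$, the collapsing map being a Cantor function. Equivalently, $C$ is the quotient of $\partial H=\Lambda$ which identifies the two endpoints of each gap. The identified pairs are exactly the limit sets of the conjugates of $H_1,\dots,H_k$.

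Automorphisms of $H$ are quasi-isometries, so $\Aut(H)$ acts on $\partial H$ by homeomorphisms, with $\ad(h)$ acting as $h$. The subgroup $A_i$ permutes the identified pairs, so it acts on $C$. It fixes the common image $p\in C$ of the two fixed points of $c_i$, and hence acts on the line $C-\{p\}$.

By north--south dynamics on $\partial H$, we have $c_i^nx\to p$ for every $x\in C$. So $\ad(c_i)$ has no fixed point on the line, and in a suitable coordinate it is $x\mapsto x+1$. As $\ad(c_i)$ is central, every $f\in A_i$ satisfies $f(x+1)=f(x)+1$, and is therefore increasing.
\end{proof}

\begin{prop}\label{prop:key}
For a QH group, \eqref{eq:ext} is a bounded central extension with finitely generated kernel.
\end{prop}

\begin{proof}
If $k=0$ the kernel is trivial, so assume $k\ge1$. By \eqref{eq:normaliser}, $\Tw(H)$ is the image of $\prod_i Z(H_i)$. It therefore contains $T=\tw(\prod_i\langle c_i\rangle)$ with finite index, and is finitely generated. It is central: if $z_i\in Z(H_i)$ then $\alpha(z_i)a_i=a_iz_i$, so $[\alpha;a_1,\dots,a_k]$ commutes with $[\id;z_1,\dots,z_k]$.

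For each $i$ define
\[\theta_i\colon\MCGb(H)\to A_i,\qquad[\alpha;a_1,\dots,a_k]\mapsto\ad(a_i)^{-1}\alpha.\]
This is a well-defined homomorphism, because the formula kills $(\ad(h);h,\dots,h)$ and
\[\ad(\alpha(b_i)a_i)^{-1}\alpha\beta=\ad(a_i)^{-1}\alpha\,\ad(b_i)^{-1}\beta.\]
Let $\MCGb(H)$ act on $\R^k$, on the $i$-th coordinate through $\theta_i$ and Lemma~\ref{lem:line}. The twist $\tw(c_1^{n_1},\dots,c_k^{n_k})$ acts as the translation by $(n_1,\dots,n_k)$. Thus $T$ acts properly, and so does its finite-index overgroup $\Tw(H)$.

Given $\phi\in\PMCG(H)$, we can multiply any lift of $\phi$ by an element of $T$ to get a lift $s(\phi)$ with
\[s(\phi)\cdot0\in[0,1)^k.\]
In each coordinate $s(\phi)$ is increasing and commutes with $x\mapsto x+1$, so it maps $[0,1)^k$ into $[0,2)^k$. Hence the twist $s(\phi)s(\psi)s(\phi\psi)^{-1}$ sends the point $s(\phi\psi)\cdot0\in[0,1)^k$ to the point $s(\phi)s(\psi)\cdot0\in[0,2)^k$. By properness, only finitely many twists send a point of $[0,1)^k$ into $[0,2)^k$. So the cocycle of $s$ takes finitely many values.
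\end{proof}

\begin{rem}
If $N$ is trivial and $c_i$ generates $H_i$, then $\Tw(H)=T=\Z^k$, and the cocycle takes values in $\{0,1\}^k$.
\end{rem}

\subsection{The extension for the whole group}

We first describe the base of \eqref{eq:ext}. The argument is the standard one; compare \cite[Section 2.2]{DG}, \cite[Proposition 2.3]{Levitt} and \cite{HM}.

\begin{lem}\label{lem:base}
If $H$ is a QH group with orbifold $O$, then $\PMCG(H)$ maps with finite kernel onto a finite-index subgroup of $\MCG^\pm(O)$.
\end{lem}

\begin{proof}
The group $Q$ has no non-trivial finite normal subgroup, since the fixed set of one would be a $Q$-invariant point or line in $\Hyp$. So $N$ is the largest finite normal subgroup of $H$, and there is a homomorphism $r\colon\Aut(H)\to\Aut(Q)$, which takes $\Inn(H)$ onto $\Inn(Q)$.

An element of $\ker r$ sends each member $h$ of a finite generating set into the finite set $hN$, so $\ker r$ is finite. Since $Q$ is finitely presented, there are finitely many equivalence classes of extensions of $Q$ with kernel $N$ \cite[Lemma 2.3]{DG}. The group $\Aut(Q)$ permutes them by composing with the projection to $Q$, and an automorphism fixing the class of $H$ lifts to $H$. Hence $r$, and with it $\Out(H)\to\Out(Q)$, has finite kernel and finite-index image.

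By Theorem~\ref{thm:dnb}, it remains to see that $\PMCG(H)$ has finite index in the preimage of $\Out^\star(Q)$. A finite-index subgroup of this preimage preserves the conjugacy class of each $H_i$. By \eqref{eq:normaliser}, restriction gives a well-defined homomorphism from this subgroup to $\prod_i\Out(H_i)$. The kernel is $\PMCG(H)$, and the target is finite by Remark~\ref{rem:twoended}.
\end{proof}

\noindent Together with Lemma~\ref{lem:base}, the following proves Theorem~\ref{A}.

\begin{thm}\label{thm:main}
Let $G$ be a one-ended hyperbolic group. With the notation of Theorems~\ref{thm:jsj} and~\ref{thm:levitt}, set
\[Z=\prod_{v\in V_2}\Tw(G_v),\qquad E=\prod_{v\in V_2}\MCGb(G_v),\qquad P=\prod_{v\in V_2}\PMCG(G_v),\]
and let $Z_s=\lambda(Z)$ and $M=\lambda(E)$. Then
\[1\to Z\to E\to P\to1\qquad\text{and}\qquad1\to Z_s\to M\to P\to1\]
are bounded central extensions with finitely generated kernels, and $\Out(G)$ has a finite-index subgroup $\Z^q\times M$ for some $q\ge0$.
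\end{thm}

\begin{proof}
By Proposition~\ref{prop:key}, $Z$ is finitely generated and central in $E$, and the product $s\colon P\to E$ of the sections found there has a cocycle $\omega$ with finite image. The kernel of $\lambda|_E$ lies in $Z$, so $M/Z_s=E/Z=P$. The group $Z_s$ is finitely generated and central in $M$, and the section $\lambda\circ s$ has cocycle $\lambda\circ\omega$. Thus both extensions are bounded.

Now let $v\notin V_2$. The group $\PMCG(G_v)$ is finite, by Theorem~\ref{thm:jsj} and Remark~\ref{rem:twoended}. The group $\Tw(G_v)$ is a quotient of a finite product of centralisers of edge groups, and these are finite or two-ended because $G$ is hyperbolic. Hence
\[R=\lambda\Big(\prod_{v\notin V_2}\MCGb(G_v)\Big)\]
contains a finitely generated free Abelian subgroup $B$ of finite index. Since $R$ commutes with $M$ and $RM$ is the image of $\lambda$, the subgroup $BM$ has finite index in $\Out(G)$. Choose $B'\le B$ meeting $B\cap M$ trivially, with $B'(B\cap M)$ of finite index in $B$. Then $B'\cong\Z^q$ for some $q\geq 0$, and $B'M=B'\times M$ has finite index in $BM$.
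\end{proof}

\subsection{Hierarchical hyperbolicity}

\begin{thm}\label{thm:hhg}
Let $G$ be a one-ended hyperbolic group such that the orbifold of $G_v$ is orientable for every $v\in V_2$. Then the finite-index subgroup $\Z^q\times M\le\Out(G)$ is a HHG. If $G$ maps with finite kernel onto an orientation-preserving cocompact Fuchsian group, then $\Out(G)$ is a HHG.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:base} and Theorem~\ref{thm:hhgfacts}(1) and (2), $\PMCG(H)$ is a HHG for every QH group $H$ with orientable orbifold. When $k=0$ we have $\PMCG(H)=\Out(H)$, which gives the second assertion. For the first, the product $P$ is a HHG by Theorem~\ref{thm:hhgfacts}(2). The section $\lambda\circ s$ exhibits $\Z^q\times M$ as a bounded central extension of $P$ with kernel $\Z^q\times Z_s$, so Theorem~\ref{thm:hhgfacts}(3) applies.
\end{proof}

\section{\ldots up to finite index}\label{sec:example}

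The proofs of Theorems~\ref{A} and~\ref{B} are complete. We now turn to Theorem~\ref{C}.

\subsection{Virtually Abelian subgroups of HHGs}

A HHG $\Gamma$ comes with a set of \emph{domains} $U$, each carrying a hyperbolic space $\mathcal CU$ and a coarse projection $\pi_U\colon\Gamma\to\mathcal CU$. The group permutes these spaces by isometries, compatibly with the projections. By the \emph{uniqueness axiom}, a subset of $\Gamma$ whose projections have uniformly bounded diameters is finite.

\begin{prop}[{\cite[Proposition 2.17]{HRSS}}]\label{prop:hrss}
Let $\Gamma$ be a HHG and let $\Delta\le\Gamma$ be virtually $\Z^n$, with $n\ge1$. There is a $\Delta$-invariant set of domains $\{U_1,\dots,U_\ell\}$, with $\ell\ge n$, such that each $\pi_{U_j}(\Delta)$ is a quasiline and all other projections of $\Delta$ have uniformly bounded diameters. Moreover, $\Delta$ lies in a subset of $\Gamma$ quasi-isometric to $\Z^\ell$.
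\end{prop}

\noindent Suppose that an Abelian group acts isometrically on a quasiline and fixes both ends. The signed stable translation length towards a chosen end is a homogeneous quasimorphism, the Busemann quasimorphism, and hence a homomorphism $\beta$. The other end gives $-\beta$. For a fixed basepoint $x$, the difference between $|\beta(a)|$ and $d(x,ax)$ is bounded. See \cite[Section 4.1]{Manning} and \cite[Section 2]{FFMS}.

\subsection{Three tori}

Let $K$ be the union of three one-holed tori $\Sigma_1,\Sigma_2,\Sigma_3$ along a common boundary circle, and let $G=\pi_1(K)$. This is the opening example of \cite[Section 1]{Levitt}, from which we take the following description. The group $G$ is torsion-free, one-ended and hyperbolic, with QH vertex groups $\pi_1(\Sigma_i)$. The mapping class group $B_i$ of $\Sigma_i$ relative to its boundary is a central extension of $\mathrm{SL}_2(\Z)$ by the infinite cyclic group generated by the boundary twist $T_i$. Finally, $\Out(G)$ contains
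\[(B_1\times B_2\times B_3)/\langle T_1T_2T_3\rangle\]
with finite index.

\begin{thm}\label{thm:example}
The group $\Out(G)$ is virtually a HHG, but it is not a HHG.
\end{thm}

\begin{proof}
Central extensions of free groups split, so $B_i$ is virtually $\langle T_i\rangle\times F_2$ and $\Out(G)$ is virtually $\Z^2\times F_2^3$. In particular, it is virtually a HHG and has asymptotic dimension at most $5$.

Let $\sigma\in\Out(G)$ be induced by the symmetry of order three which permutes the tori cyclically. Choose $g_1\in B_1$ with infinite order in $\mathrm{SL}_2(\Z)$, and set $g_2=\sigma g_1\sigma^{-1}$ and $g_3=\sigma g_2\sigma^{-1}$. The $T_i$ and the $g_i$ generate a subgroup $A\cong\Z^5$ normalised by $\sigma$. In $A\otimes\R$, the trace of $\sigma$ is $-1$ on the plane spanned by the $T_i$, and $0$ on the span of the $g_i$. So $\sigma$ has trace $-1$ on $\Hom(A,\R)$.

Suppose that $\Out(G)$ is a HHG, and apply Proposition~\ref{prop:hrss} to $\Delta=A\langle\sigma\rangle$. The bound on asymptotic dimension forces $\ell=5$. The group $\Delta$ permutes the ten ends of the five quasilines. Let $A_0\le A$ be the finite-index subgroup fixing all of them; it is normalised by $\sigma$. The ends give homomorphisms $\pm\beta_1,\dots,\pm\beta_5\colon A_0\to\R$, which $\sigma$ permutes.

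By the uniqueness axiom, the homomorphism $(\beta_1,\dots,\beta_5)\colon A_0\to\R^5$ is proper. Its image is therefore a lattice, and the $\beta_j$ form a basis of $\Hom(A_0,\R)=\Hom(A,\R)$. In this basis $\sigma$ is a signed permutation matrix whose cube is the identity. Every diagonal entry of such a matrix is $0$ or $1$, so its trace cannot be $-1$.
\end{proof}

\end{document}
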